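\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\title[A short proof of a bound for bilinear Kloosterman sums]{A short proof of Bagshaw's bound for bilinear Kloosterman sums in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bagshaw (2024) obtained a power saving for weighted bilinear Kloosterman sums modulo an arbitrary polynomial of degree $r$ over $\F_q$, when the two variables have lengths at least $q^{(1/4+\epsilon)r}$ and $q^{\epsilon r}$. We give a short, self-contained proof of this theorem in its full range. It uses neither the geometry of numbers nor Diophantine approximation, and a single estimate covers all lengths. The saving is explicit, and the first variable may run over a translated interval.
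\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A method of Karatsuba \cite{Karatsuba} detects cancellation in very short sums of the shape
\begin{equation}\label{eq:integer}
\sum_{\substack{1\le x\le M\\ (x,c)=1}}\ \sum_{\substack{1\le y\le N\\ (y,c)=1}}
\alpha_x\beta_y\exp(2\pi i\,a\,\ov{x}\,\ov{y}/c),
\end{equation}
where the weights are bounded, $(a,c)=1$, and inverses are taken modulo $c$. The idea is to use H\"older's inequality to pass to congruences between sums of inverses. Bourgain and Garaev \cite{BG} counted the solutions to these congruences with the geometry of numbers. For any modulus $c$, and lengths at least a fixed power of $c$, their bound for \eqref{eq:integer} saves a power unless $M$ and $N$ are both near members of the sequence $c^{1/2},c^{1/4},c^{1/6},\dots$.

Karatsuba's method was carried over to $\F_q[T]$ by Banks, Harcharras and Shparlinski \cite{BHS}. Sums of this kind later played a part in the work of Sawin and Shusterman \cite{SS} on twin primes. Bagshaw \cite[Theorem 2.1]{Bagshaw} then proved a bound for arbitrary modulus which has no exceptional lengths once one variable passes the fourth root of the size of the modulus, and applied it to Kloosterman sums weighted by the M\"obius function. Our purpose is to give a simpler proof of this bound.

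\subsection{General notation}
As in \cite{Bagshaw}, $q$ is a fixed power of an odd prime $p$, and implied constants may depend on it. The modulus $F\in\F_q[T]$ is any polynomial of degree $r$, and $\ov{x}$ stands for an inverse of $x$ modulo $F$. The letter $\eta$ denotes an arbitrary positive constant.

A non-zero rational function $u/v$ has a Laurent expansion in $1/T$, whose leading exponent is $\deg(u/v)=\deg u-\deg v$. We set $\deg 0=-\infty$. If $(v,F)=1$, then the class of $u\ov{v}$ modulo $F$ depends only on $u/v$, and we call it the \emph{residue} of $u/v$.

We write $e_F(x)=\exp(2\pi i\,\mathrm{Tr}(b)/p)$, where $b$ is the coefficient of $T^{-1}$ in $x/F$ and $\mathrm{Tr}$ is the trace from $\F_q$ to $\F_p$. This is an additive character modulo $F$. It satisfies the usual orthogonality relation: the sum of $e_F(\lambda x)$ over $\lambda$ modulo $F$ is $q^r$ if $F\mid x$, and $0$ otherwise.

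An \emph{interval of size $q^h$} is a set $\{x\in\F_q[T]:\deg(x-x_0)<h\}$ with $x_0\in\F_q[T]$.

\section{Results}

\subsection{Bilinear Kloosterman sums}
For positive integers $m,n$ and complex weights $\balpha=(\alpha_x)$ and $\bbeta=(\beta_y)$, put
$$
\cW_{F,a}(m,n;\balpha,\bbeta)=
\sum_{\substack{\deg x<m\\ (x,F)=1}}\ \sum_{\substack{\deg y<n\\ (y,F)=1}}
\alpha_x\beta_y\,e_F(a\,\ov{x}\,\ov{y}).
$$
We prove Bagshaw's theorem in the following form.

\begin{thm}\label{thm:main}
Suppose that $0<\epsilon\le 1/12$ and $(a,F)=1$. If
$$
m\ge(1/4+\epsilon)r\quad\text{and}\quad n\ge\epsilon r,
$$
then
$$
\cW_{F,a}(m,n;\balpha,\bbeta)\ll_\epsilon
\|\balpha\|_\infty\|\bbeta\|_\infty\,q^{m+n-\epsilon^2r/3}.
$$
The same bound holds when $x$ runs over the elements coprime to $F$ of any interval of size $q^m$.
\end{thm}

The condition $\epsilon\le1/12$ loses nothing, since the hypotheses weaken as $\epsilon$ decreases. For weights of size $q^{o(r)}$ we therefore recover all of \cite[Theorem 2.1]{Bagshaw}, that is, the bound $O_\epsilon(q^{m+n-\delta r})$, with $\delta=\min\{\epsilon,1/12\}^2/4$.

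\subsection{Comparison with the earlier proof}
The only earlier proof we know is the one in \cite{Bagshaw}. It inserts two bounds for the additive energy of inverses into H\"older's inequality, and then considers several ranges of $m$ and $n$ in turn.

The first bound, \cite[Lemma 3.13]{Bagshaw}, concerns sums of $k$ inverses. It is a theorem of Bagshaw and Kerr \cite{BK}, modelled on the work of Bourgain and Garaev and proved with the geometry of numbers over $\F_q((1/T))$. The second, \cite[Lemma 3.14]{Bagshaw}, concerns sums of two inverses. It rests on a count \cite[Lemma 5.3]{Bagshaw2} of the solutions to $\ov{x_1}+\ov{x_2}\equiv\lambda$, which comes from Dirichlet's approximation theorem and depends on $(\lambda,F)$, followed by an average over this greatest common divisor.

We keep the use of H\"older's inequality, but two observations let us do without both bounds.
\begin{itemize}
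\item Once the degree of $y$ is fixed, the rational functions $1/y_1+\dots+1/y_k$ are all small, while distinct ones with the same residue are far apart. So few of them share a residue (Lemma \ref{lem:spacing}). This replaces the geometry of numbers.
\item The range of $x$ can be cut into intervals of size at most $q^{r/3}$. On such an interval, wherever it lies, comparing two solutions of the congruence in four variables gives an equation (Lemma \ref{lem:energy}). This removes the Diophantine approximation, the greatest common divisors and the division into ranges.
\end{itemize}
The applications with explicit exponents in \cite{Bagshaw} use sharper energy bounds for long intervals. Theorem \ref{thm:main} does not need those bounds, and we do not reprove them.

\section{Preliminaries}
We begin with the classical divisor bound, including its proof for completeness.

\begin{lem}\label{lem:divisors}
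A non-zero $z\in\F_q[T]$ has $O_\eta(q^{\eta\deg z})$ divisors.
\end{lem}

\begin{proof}
The number of monic divisors, divided by $q^{\eta\deg z}$, is the product of $(j+1)q^{-\eta j\deg P}$ over the prime powers $P^j$ exactly dividing $z$. Each factor is $O_\eta(1)$, and it is at most $1$ unless $P$ is one of the finitely many primes of degree less than $1/\eta$.
\end{proof}

\subsection{Sums of reciprocals}\label{sec:reciprocals}
Let $k$ and $d$ be positive integers, and let $\cY$ be the set of polynomials of degree exactly $d$ which are coprime to $F$. Let $\cR\subseteq\F_q(T)$ be the set of rational functions
\begin{equation}\label{eq:rho}
\rho=\frac1{y_1}+\dots+\frac1{y_k},\qquad y_1,\dots,y_k\in\cY,
\end{equation}
and let $R(\rho)$ be the number of such representations of $\rho$. The residue of \eqref{eq:rho} is $\ov{y_1}+\dots+\ov{y_k}$.

The next lemma goes back to Karatsuba \cite{Karatsuba} over $\mathbb Z$; for $\F_q[T]$ see \cite[Lemma 2.6]{SZ}. The proof is a form of the familiar observation that the product of the variables must be square-full.

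\begin{lem}\label{lem:equation}
We have $\sum_{\rho\in\cR}R(\rho)^2\ll_{k,\eta}q^{kd+\eta d}$.
\end{lem}

\begin{proof}
The sum counts the solutions in $\cY$ to
$$
\frac1{y_1}+\dots+\frac1{y_k}=\frac1{y_{k+1}}+\dots+\frac1{y_{2k}}.
$$
Let $z$ be the least common multiple of $y_1,\dots,y_{2k}$. A prime power exactly dividing $z$ must divide at least two of the $y_i$, since otherwise the pole of highest order at that prime could not cancel. Hence $z^2\mid y_1\cdots y_{2k}$, and so $\deg z\le kd$. There are $O(q^{kd})$ choices for $z$, and each $y_i$ divides $z$, so the result follows from Lemma \ref{lem:divisors}.
\end{proof}

The determinant in the next proof also appears in \cite[proof of Theorem 1]{BG}, where it bounds a product of successive minima. We use it directly, as one does for Farey fractions in the large sieve.

\begin{lem}\label{lem:spacing}
At most $O(1+q^{(2k-1)d-r})$ elements of $\cR$ have any given residue.
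\end{lem}

\begin{proof}
Each $\rho\in\cR$ has $\deg\rho\le-d$, and can be written as $u/v$ with $v=y_1\cdots y_k$ of degree $kd$. If two distinct elements $u/v$ and $u'/v'$ have the same residue, then $uv'-u'v$ is a non-zero multiple of $F$, and so
$$
r-2kd\le\deg\left(\frac uv-\frac{u'}{v'}\right)\le-d.
$$
Thus an element of $\cR$ is determined by its residue together with its coefficients of $T^j$ for $r-2kd\le j\le-d$. The number of such $j$ is $\max\{0,(2k-1)d-r+1\}$.
\end{proof}

\subsection{Additive energy of inverses from a short interval}
For prime modulus, the following bound is known from work of Cilleruelo and Garaev \cite{CG} over $\mathbb Z$, and of Bagshaw and Shparlinski \cite{BS} over $\F_q[T]$. We need it for arbitrary $F$ and an arbitrary interval. The factorisation at the end of the proof is an idea of Heath-Brown \cite{HB}. Comparison with a fixed solution is used in \cite{CG} for products of three variables.

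\begin{lem}\label{lem:energy}
Let $h\le r/3$ be a positive integer, and let $\cX$ be the set of elements coprime to $F$ in an interval of size $q^h$. Then the congruence
$$
\ov{x_1}+\ov{x_2}\equiv\ov{x_3}+\ov{x_4}\Mod F,\qquad x_1,\dots,x_4\in\cX,
$$
has $O_\eta(q^{2h+\eta h})$ solutions.
\end{lem}

\begin{proof}
Given a solution, put
$$
D=x_2-x_1,\qquad X=x_3-x_1,\qquad Y=x_4-x_1,
$$
and let $u=X+Y-D$ and $v=XY$. Then $D,X,Y$ and $u$ have degree less than $h$, and $\deg v<2h$. Clearing denominators gives
\begin{equation}\label{eq:linear}
(x_1+x_2)x_3x_4-(x_3+x_4)x_1x_2=x_1^2u+(x_1+x_2)v\equiv0\Mod F.
\end{equation}
The elements of $\cX$ are distinct modulo $F$, so if the pairs $\{x_1,x_2\}$ and $\{x_3,x_4\}$ share an element then they coincide. There are at most $2q^{2h}$ such solutions. We discard them, so that now $X,Y\notin\{0,D\}$.

\textit{Case 1: $u=0$.} Here $D=X+Y$, and \eqref{eq:linear} reads
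$$
(2x_1+X+Y)XY\equiv0\Mod F.
$$
Fix $X$ and $Y$. If both $x_1$ and $x_1'$ satisfy this congruence, then $2(x_1-x_1')XY$ is a multiple of $F$ of degree less than $3h\le r$, and so $x_1=x_1'$. Thus $X$ and $Y$ determine the solution, and this case contributes at most $q^{2h}$.

\textit{Case 2: $u\ne0$.} Fix $x_1$ and $x_2$, in at most $q^{2h}$ ways. If some solution in this case extends them, fix one, with associated values $X_0,Y_0,u_0,v_0$. For any solution extending $x_1$ and $x_2$, two uses of \eqref{eq:linear} give
$$
x_1^2(uv_0-u_0v)\equiv0\Mod F.
$$
Since $(x_1,F)=1$ and $\deg(uv_0-u_0v)<3h\le r$, we have $uv_0=u_0v$. That is, $u_0XY=v_0(X+Y-D)$, and hence
$$
(u_0X-v_0)(u_0Y-v_0)=v_0(v_0-u_0D)=X_0Y_0(X_0-D)(Y_0-D).
$$
The right-hand side is a fixed non-zero polynomial of degree less than $4h$. As $u_0\ne0$, the two factors on the left determine $X$ and $Y$. By Lemma \ref{lem:divisors} there are $O_\eta(q^{\eta h})$ possibilities for them.
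\end{proof}

\section{Bilinear Kloosterman sums}
We first treat the sum in which $x$ lies in one short interval and $y$ has a fixed degree. H\"older's inequality is applied as in \cite{Karatsuba, BG, Bagshaw}, except that we group terms according to the rational function \eqref{eq:rho} instead of its residue.

\begin{lem}\label{lem:block}
Let $h\le r/3$ and $d\le r$ be positive integers, and set $k=\lceil r/(2d)\rceil$. Let $\cX$ be as in Lemma \ref{lem:energy} and $\cY$ as in Section \ref{sec:reciprocals}. If $(a,F)=1$ and $|\alpha_x|,|\beta_y|\le1$, then
$$
\sum_{x\in\cX}\sum_{y\in\cY}\alpha_x\beta_y\,e_F(a\,\ov{x}\,\ov{y})
\ll_{k,\eta}q^{h+d-(4h-r)/(8k)+\eta r}.
$$
\end{lem}

\begin{proof}
Let $S$ be the absolute value of the sum. By H\"older's inequality, there are complex numbers $\gamma_x$ of modulus $1$ such that
\begin{align*}
S^k&\le q^{(k-1)h}\sum_{x\in\cX}\gamma_x\bigg(\sum_{y\in\cY}\beta_y\,e_F(a\,\ov{x}\,\ov{y})\bigg)^k\\
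&\le q^{(k-1)h}\sum_{\rho\in\cR}R(\rho)\,|G(\rho)|.
\end{align*}
Here
$$
G(\lambda)=\sum_{x\in\cX}\gamma_x\,e_F(a\lambda\ov{x}),
$$
and $G(\rho)$ means the value of $G$ at the residue of $\rho$. A second application of H\"older's inequality gives
\begin{equation}\label{eq:holder}
S^{4k}\le q^{4(k-1)h}\bigg(\sum_{\rho\in\cR}R(\rho)\bigg)^2
\bigg(\sum_{\rho\in\cR}R(\rho)^2\bigg)\bigg(\sum_{\rho\in\cR}|G(\rho)|^4\bigg).
\end{equation}
The first sum is $(\#\cY)^k\ll_k q^{kd}$, and the second is $O_{k,\eta}(q^{kd+\eta r})$ by Lemma \ref{lem:equation}. For the third we use Lemma \ref{lem:spacing}, and then orthogonality and Lemma \ref{lem:energy}, recalling that $(a,F)=1$:
\begin{align*}
\sum_{\rho\in\cR}|G(\rho)|^4
&\ll\big(1+q^{(2k-1)d-r}\big)\sum_{\lambda\bmod F}|G(\lambda)|^4\\
&\ll_\eta\big(q^r+q^{(2k-1)d}\big)\,q^{2h+\eta r}.
\end{align*}
Substituting these bounds into \eqref{eq:holder} yields
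$$
S^{4k}\ll_{k,\eta}q^{4k(h+d)-2h+2\eta r}\big(q^{r-kd}+q^{(k-1)d}\big).
$$
Since $(k-1)d<r/2\le kd$, the last factor is at most $2q^{r/2}$. Taking $4k$-th roots completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $x$ run over any interval of size $q^m$. We may assume that $|\alpha_x|,|\beta_y|\le1$, and that $r\ge4$ since the bound is trivial for bounded $r$. We may also assume that $n\le r$. Indeed, if $n>r$ then the range of $y$ is a disjoint union of $q^{n-r}$ translates of $\{\deg y<r\}$ by multiples of $F$, and each translate gives a sum of the same form with $n=r$.

The terms with $\deg y<\epsilon r/2$ contribute
$$
O(q^{m+\epsilon r/2})=O(q^{m+n-\epsilon r/2}),
$$
which is acceptable. For the others, set
$$
h=\lfloor(1/4+\epsilon)r\rfloor,
$$
so that $1\le h\le\min\{m,r/3\}$. Split the range of $x$ into $q^{m-h}$ intervals of size $q^h$, and split the range of $y$ according to $d=\deg y$, where $\epsilon r/2\le d<n$. For each such $d$, the integer $k=\lceil r/(2d)\rceil$ satisfies $k\le1/\epsilon+1\le13/(12\epsilon)$, and therefore
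$$
\frac{4h-r}{8k}\ge\frac{\epsilon r-1}{2k}\ge\frac{6\epsilon^2r}{13}-\frac12.
$$
By Lemma \ref{lem:block} with $\eta=\epsilon^2/10$, each piece is $O_\epsilon(q^{h+d-\epsilon^2r/3})$. Their total is
$$
\ll_\epsilon q^{m-h}\sum_{0\le d<n}q^{h+d-\epsilon^2r/3}\ll q^{m+n-\epsilon^2r/3},
$$
as required. \qed

\end{document}
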